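# Unbounded rough drivers: well-posedness without an equation for $f^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the well-posedness theorem of Bailleul and Gubinelli. It covers their uniqueness theorem for abstract drivers and the $L^2$ and $L^\infty$ theory of the rough transport equation with $W^{3,\infty}$ vector fields. Earlier proofs at this regularity first derive a rough equation for the square of a solution, or for a product of two solutions. We show that this step is unnecessary. As a result, three of the four hypotheses of the abstract theorem can be dropped.

## 1. Introduction

Bailleul and Gubinelli [BG] study linear equations $df=\mathbf A(dt)f$ driven by unbounded operators. They prove uniqueness and an a priori bound in $L^2$ when $\mathbf A$ is *renormalizable*, *symmetric* and *closed*, and satisfies a growth condition [BG, Theorem 17]. Their principal example is the transport equation
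$$df=\sum_{\mu=1}^{\ell}V_\mu\cdot\nabla f\;d\mathbf X^\mu, \tag{1}$$
where $\mathbf X$ is a geometric $\gamma$-Hölder rough path, $\frac13<\gamma\le\frac12$, and the $V_\mu$ have three bounded derivatives. They show that (1) is well posed in $L^2$ [BG, Theorem 19], and that bounded solutions are renormalized, unique and stable [BG, Theorems 22 and 24].

### Known proofs

The proof in [BG] has five steps.

1. Estimate the remainder of a solution, using smoothing operators and the sewing lemma.
2. Double the variables and blow up the diagonal at scale $\varepsilon$.
3. Pass to the limit in every term of the doubled equation to obtain an equation for $f^2$. This is the renormalisation lemma, and it uses symmetry.
4. Use closedness to recognise a new driver in that equation. Apply step 1 to it on a new scale of spaces, and conclude by a Gronwall argument.
5. For $L^\infty$, repeat steps 2–4 on further scales, obtaining equations for products, polynomials and finally $H(f)$.

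Deya, Gubinelli, Hofmanová and Tindel [DGHT] supplied the support-preserving smoothing operators needed in step 2, and a rough Gronwall lemma. Galeati, Leahy and Nilssen [GLN] prove uniqueness from an equation for the product of two solutions. Hocquet and Hofmanová [HH] call the equation for the square "the most delicate part" of their uniqueness proof. It is still "the main ingredient" in the 2026 work of Nilssen and Vean [NV], which allows arbitrary roughness. These four papers also treat drift terms, which we do not.

There are also proofs by duality with regular solutions built from flows [DFS, BDFT]. That method costs derivatives: [BDFT] assumes five where [BG] assumes three.

### What is new

We keep the ideas of steps 1 and 2, which are due to [BG], and prove what we need of them from scratch. **Steps 3, 4 and 5 are removed**, by two observations.

* Earlier proofs use the *highest-order* remainder estimate for the doubled equation. The *lowest-order* estimate already says that the mollified energy $\langle f_t,\rho_\varepsilon*f_t\rangle$ is Hölder in time, uniformly in $\varepsilon$, with constant proportional to $\sup\|f\|_{L^2}^2$. The driver does not appear in this quantity, so the limit $\varepsilon\to0$ is immediate, and it gives uniqueness. Symmetry, closedness and the growth condition play no role.
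* Renormalization follows from uniqueness. A weight reduces $L^\infty$ uniqueness to $L^2$ uniqueness. Time reversal then shows that the solution operator is an order isomorphism fixing the constants, so it commutes with every continuous function.

Two smaller savings are that a single bisection replaces the sewing lemma and the weighted norms, and that a dilation gives the support-preserving smoothing.

The only non-elementary fact we import about rough paths is their approximation by Lipschitz paths. The proof is no longer for arbitrary $\gamma\in(0,1]$, so we write it in that generality. For $\gamma\le\frac13$, well-posedness in $L^2$ is due to [NV].

## 2. Definitions and results

Fix $T<\infty$ and $\gamma\in(0,1]$, and put $n=\lfloor1/\gamma\rfloor+1$, so that $n\gamma>1$. **The case of [BG] is $n=3$.** Fix a smooth probability density $\rho$ supported in the open unit ball of $\mathbb R^d$, and put $\rho_\eta=\eta^{-d}\rho(\cdot/\eta)$.

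### Scales

A *scale* is a chain of continuously embedded normed spaces $E_n\subset\dots\subset E_0$, with linear maps $J_\eta:E_0\to E_n$ $(\eta>0)$ such that
$$|J_\eta\varphi|_k\le C\eta^{j-k}|\varphi|_j,\qquad |(1-J_\eta)\varphi|_j\le C\eta^{k-j}|\varphi|_k\qquad(0\le j\le k\le n). \tag{2}$$
For $\eta>1$ one can take $J_\eta=0$. For $\eta\le1$ it suffices to find maps $P_\eta$ that satisfy the first bound, and the second for $k=j+1$. Then $J_\eta=1-(1-P_\eta)^n$ satisfies (2).

We write $|\cdot|_{-k}$ for the norm of $E_k^*$, and $\|\cdot\|$ for that of $E_0^*$. We use two kinds of scale.

*Sobolev spaces.* Here $E_k=W^{k,q}(\mathbb R^d)$ and $P_\eta\varphi=\rho_\eta*\varphi$. We write $H^k=W^{k,2}$.

*Kernels.* Let $\mathcal K_k$ consist of the functions $\Phi(x,z)$ in $W^{k,\infty}(\mathbb R^{2d})$ that vanish for $|z|\ge1$, with norm
$$|\Phi|_k=\sum_{|\alpha|\le k}\int\sup_x|\partial^\alpha\Phi(x,z)|\,dz .$$
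Take
$$P_\eta\Phi(x,z)=\iint\Phi\big(x-\eta x',\,z+\eta(z-z')\big)\,\rho(x')\rho(z')\,dx'dz'.$$
The support condition is preserved, because $|z|\ge1\ge|z'|$ implies $|z+\eta(z-z')|\ge1$. The map $P_\eta$ is a convolution at scale $\eta$ followed by the dilation $z\mapsto(1+\eta)z$, which gives the first bound in (2). The difference $P_\eta\Phi-\Phi$ is an average of $\int_0^\eta\partial_\theta[\Phi(x-\theta x',z+\theta(z-z'))]\,d\theta$, with $|x'|,|z|,|z'|\le1$. This gives the second bound for $k=j+1$.

### Drivers and solutions

Let $\Lambda>0$ and $h_{st}=\Lambda(t-s)^\gamma$. A *driver of size $\Lambda$* is a family of linear maps $a^k_{st}:E_k\to E_0$, for $0\le k<n$ and $0\le s\le t\le T$, such that $a^0_{st}=1$ and
$$|a^k_{st}\varphi|_0\le h_{st}^k|\varphi|_k,\qquad |a^k_{st}\varphi|_{n-k}\le h_{st}^k|\varphi|_n .$$
It must also satisfy Chen's relation $a^k_{st}=\sum_{i+j=k}a^i_{sr}a^j_{rt}$ on $E_n$, for $s\le r\le t$.

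For $u\in E_0^*$ put $A^k_{st}u=u\circ a^k_{st}\in E_k^*$. For a path $f$ in $E_0^*$ define the remainders
$$R^k_{st}=f_t-\sum_{0\le i<k}A^i_{st}f_s\qquad(1\le k\le n).$$
A *solution* is a bounded path $f$ in $E_0^*$ such that $|R^n_{st}|_{-n}\le Mh_{st}^n$ for some finite $M$.

### Renormalizable drivers

For $u,v\in L^2$ and $0<\varepsilon\le1$ set
$$[u,v]_\varepsilon(\Phi)=\iint u(x+\tfrac\varepsilon2z)\,v(x-\tfrac\varepsilon2z)\,\Phi(x,z)\,dx\,dz .$$
Then, for $i+j\le n$,
$$|[u,v]_\varepsilon(\Phi)|\le\|u\|_{L^2}\|v\|_{L^2}|\Phi|_0,\qquad |[u,v]_\varepsilon(\Phi)|\le C_\varepsilon\|u\|_{H^{-i}}\|v\|_{H^{-j}}|\Phi|_{i+j}. \tag{3}$$
The first bound is Cauchy–Schwarz in $x$. For the second, write $u$ and $v$ as sums of derivatives of $L^2$ functions, of orders at most $i$ and $j$. Integration by parts moves each derivative onto $\Phi$, as $-(\frac12\partial_x\pm\varepsilon^{-1}\partial_z)$, and the first bound applies. Thus the bracket extends by continuity to $H^{-i}\times H^{-j}$.

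Following [BG], a driver on $(H^k)$ is *renormalizable* if there are drivers $\Gamma_\varepsilon$ on $(\mathcal K_k)$, of a size $\Lambda'$ independent of $\varepsilon\in(0,1]$, such that
$$[u,v]_\varepsilon\circ\Gamma^k_{\varepsilon,st}=\sum_{i+j=k}[A^i_{st}u,A^j_{st}v]_\varepsilon\qquad(u,v\in L^2,\ k<n). \tag{4}$$

> **Theorem A.** For a renormalizable driver, every solution satisfies
> $$\Big|\,\|f_t\|_{L^2}^2-\|f_s\|_{L^2}^2\Big|\le C\Lambda'(t-s)^\gamma\sup_{r\in[s,t]}\|f_r\|_{L^2}^2, \tag{5}$$
> with $C=C(\gamma,d)$. Moreover
> $$\|f_t\|_{L^2}\le C'\|f_0\|_{L^2},\qquad |R^n_{st}|_{-n}\le C'\|f_0\|_{L^2}\,h_{st}^n,$$
> with $C'=C'(\gamma,d,\Lambda',T)$. In particular, there is at most one solution with a given initial value.

### The transport equation

A weakly geometric $\gamma$-Hölder rough path $\mathbf X$ has coordinates $X^w_{st}$, indexed by the words $w$ of length $|w|<n$ in the letters $1,\dots,\ell$, with $X^\emptyset=1$. They satisfy:

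* the bounds $|X^w_{st}|\le(\|\mathbf X\|(t-s)^\gamma)^{|w|}$;
* Chen's relation $\mathbf X_{st}=\mathbf X_{sr}\otimes\mathbf X_{rt}$;
* the shuffle relations: $X^{w'}_{st}X^{w''}_{st}$ is the sum of $X^w_{st}$ over all shuffles $w$ of $w'$ and $w''$.

For $n=3$ the shuffle relations read $X^\mu X^\nu=X^{\mu\nu}+X^{\nu\mu}$. We use the following standard fact [FV, §8.2].

**(Approximation)** There are Lipschitz paths whose iterated integrals $\mathbf X^m$ satisfy $\sup_m\|\mathbf X^m\|<\infty$ and $\mathbf X^m_{st}\to\mathbf X_{st}$ for all $s\le t$.

Let $V_\mu\in W^{n,\infty}(\mathbb R^d;\mathbb R^d)$ and $L_\mu\varphi=-\operatorname{div}(V_\mu\varphi)$. Since $L_\mu:W^{k+1,q}\to W^{k,q}$ is bounded for $k<n$, the formula
$$a^k_{st}=\sum_{\mu_1,\dots,\mu_k}X^{\mu_1\cdots\mu_k}_{st}\,L_{\mu_1}\cdots L_{\mu_k} \tag{6}$$
defines a driver on $(W^{k,q})$. Its solutions are the *$L^p$-solutions* of (1), where $1/p+1/q=1$.

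> **Theorem B.** Let $\mathbf X$ be weakly geometric, let $V_\mu\in W^{n,\infty}$, and let $p\in\{2,\infty\}$.
>
> **(i)** For each $f_0\in L^p$, equation (1) has exactly one $L^p$-solution. It satisfies $\|f_t\|_{L^p}\le C\|f_0\|_{L^p}$ and $|R^n_{st}|_{-n}\le C\|f_0\|_{L^p}(t-s)^{n\gamma}$. The constants depend only on $\gamma,d,\ell,T$ and on bounds for $\|\mathbf X\|$ and $\|V\|_{W^{n,\infty}}$. For $p=\infty$ the first constant is $1$.
>
> **(ii)** If $f$ is an $L^\infty$-solution and $H:\mathbb R\to\mathbb R$ is continuous, then $H(f)$ is an $L^\infty$-solution.
>
> **(iii)** Suppose that $V^m\to V$ in $W^{n,\infty}$, that $\mathbf X^m\to\mathbf X$ pointwise with $\sup_m\|\mathbf X^m\|<\infty$, and that $f_0^m\to f_0$ weak-$*$ in $L^p$. Then $f^m_t\to f_t$ weak-$*$ in $L^p$, uniformly in $t$. If $p=\infty$ and also $f^m_0\to f_0$ in $L^1_{\rm loc}$, then $f^m_t\to f_t$ in $L^1_{\rm loc}$ for every $t$.

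## 3. The remainder estimate

**Lemma.** Let $f$ be a solution on an interval $I$, for any driver on any scale, and let $S=\sup_{r\in I}\|f_r\|$. Then
$$|R^k_{st}|_{-k}\le C\,S\,h_{st}^k\qquad(1\le k\le n;\ s\le t\text{ in }I),$$
where $C$ depends only on $\gamma$ and the scale.

For $n=3$ this is the a priori estimate of [BG, Theorem 9]. The splitting of the test function below is theirs. The bisection is the classical device behind Davie's estimates and the sewing lemma [D, FdLP].

*Proof.* Let $M<\infty$ be the least constant such that $|R^n_{st}|_{-n}\le Mh_{st}^n$ on $I$. Fix $s<t$, write $h=h_{st}$, and let $\eta\ge h$. For $\varphi\in E_k$,
$$R^k_{st}(\varphi)=R^k_{st}\big((1-J_\eta)\varphi\big)+\sum_{k\le i<n}f_s(a^i_{st}J_\eta\varphi)+R^n_{st}(J_\eta\varphi).$$
Expand the first term using the definition of $R^k$. By (2), each resulting term, and each term of the middle sum, is at most $CSh^i\eta^{k-i}|\varphi|_k$ for some $i\ge0$. Since $h\le\eta$, we obtain
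$$|R^k_{st}|_{-k}\le C\big(S\eta^k+Mh^n\eta^{k-n}\big). \tag{7}$$

Let $r$ be the midpoint of $[s,t]$. Chen's relation gives
$$R^n_{st}=R^n_{sr}+R^n_{rt}+\sum_{j=1}^{n-1}R^{n-j}_{sr}\circ a^j_{rt}.$$
Apply (7) on $[s,r]$ with $\eta=Kh$, where $K\ge1$. The $j$th term of the sum then has norm at most $C(SK^{n-j}+MK^{-j})h^n$ in $E_n^*$. Dividing by $h^n$ and taking the supremum over $s<t$ yields
$$M\le\big(2^{1-n\gamma}+C/K\big)M+CK^{n-1}S .$$
Since $n\gamma>1$, we can fix $K$ so that the factor in parentheses is less than $1$. Hence $M\le CS$. Now take $\eta=h$ in (7). ∎

## 4. Proof of Theorem A

Fix $\varepsilon$ and put $F_t=[f_t,f_t]_\varepsilon\in\mathcal K_0^*$. By (3), $\|F_t\|\le\|f_t\|_{L^2}^2$. By (4) and bilinearity,
$$F_t-\sum_{k<n}F_s\circ\Gamma^k_{\varepsilon,st}=[R^n_{st},f_t]_\varepsilon+\sum_{i<n}[A^i_{st}f_s,R^{n-i}_{st}]_\varepsilon .$$
By (3) and the Lemma for $f$, the right side is $O((t-s)^{n\gamma})$ in $\mathcal K_n^*$. So $F$ is a solution for the driver $\Gamma_\varepsilon$. The implied constant depends on $\varepsilon$, but it does not enter the conclusion of the Lemma.

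Apply the Lemma to $F$ on $I=[s,t]$, **with $k=1$**, and test against $\Phi(x,z)=\rho(z)$. This gives
$$|F_t(\Phi)-F_s(\Phi)|\le C\Lambda'(t-s)^\gamma\sup_{r\in[s,t]}\|f_r\|_{L^2}^2,$$
with $C$ independent of $\varepsilon$. As $\varepsilon\to0$,
$$F_t(\Phi)=\int\rho(z)\,\langle f_t(\cdot+\varepsilon z),f_t\rangle\,dz\longrightarrow\|f_t\|_{L^2}^2 .$$
This proves (5).

Choose $\tau$ with $C\Lambda'\tau^\gamma=\frac12$. Let $S$ be the supremum of $\|f_r\|_{L^2}$ over $[s,s+\tau]\cap[0,T]$. Then (5) gives $S^2\le\|f_s\|_{L^2}^2+\frac12S^2$, so $S^2\le2\|f_s\|_{L^2}^2$. Iterating,
$$\|f_t\|_{L^2}^2\le2^{1+t/\tau}\|f_0\|_{L^2}^2 .$$
The bound on $R^n$ now follows from the Lemma, and uniqueness follows by linearity. ∎

## 5. Proof of Theorem B

### Step 1. Uniqueness in $L^2$

We check that the driver (6) is renormalizable, by the computation of [BG]. For use in Step 2 we allow
$$L_\mu=-V_\mu\cdot\nabla+b_\mu\qquad\text{with any }b_\mu\in W^{n-1,\infty}.$$
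Equation (1) is the case $b_\mu=-\operatorname{div}V_\mu$. With $y_\pm=x\pm\frac\varepsilon2z$, define
$$\hat L_\mu=-\frac{V_\mu(y_+)+V_\mu(y_-)}2\cdot\nabla_x-\frac{V_\mu(y_+)-V_\mu(y_-)}\varepsilon\cdot\nabla_z+b_\mu(y_+)+b_\mu(y_-).$$
The second fraction equals $\int_{-1/2}^{1/2}DV_\mu(x+\theta\varepsilon z)z\,d\theta$. So all the coefficients are bounded in $W^{n-1,\infty}(\{|z|<2\})$, uniformly in $\varepsilon\le1$. Hence $\hat L_\mu:\mathcal K_{k+1}\to\mathcal K_k$ is uniformly bounded for $k<n$. Formula (6) with $\hat L$ in place of $L$ therefore defines drivers $\Gamma_\varepsilon$ whose size is controlled by $\|\mathbf X\|$, $\|V\|_{W^{n,\infty}}$ and $\|b\|_{W^{n-1,\infty}}$.

In the variables $(y_+,y_-)$, the operator $\hat L_\mu$ is $L_\mu\otimes1+1\otimes L_\mu$. Thus, for $u,v\in H^1$,
$$[u,v]_\varepsilon\circ\hat L_\mu=[L_\mu^*u,v]_\varepsilon+[u,L_\mu^*v]_\varepsilon .$$
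For Schwartz functions $u,v$, iterating this identity distributes the letters of a word between $u$ and $v$ in all possible ways. The shuffle relations turn the resulting sum into (4). By (3), the identity (4) extends to $u,v\in L^2$. So Theorem A applies.

### Step 2. Uniqueness in $L^\infty$

Let $\omega(x)=(1+|x|^2)^{-d}$. All derivatives of $\omega$ are in $L^2$, so multiplication by $\omega$ maps $H^k$ boundedly into $W^{k,1}$. Also
$$L_\mu(\omega\varphi)=\omega\,\tilde L_\mu\varphi,\qquad \tilde L_\mu=L_\mu-V_\mu\cdot\nabla\log\omega,$$
and the function $V_\mu\cdot\nabla\log\omega$ is in $W^{n,\infty}$.

If $f$ is an $L^\infty$-solution, testing it against $\omega\varphi$ shows that $\omega f$ is an $L^2$-solution for the operators $\tilde L_\mu$. By Step 1, $f_0=0$ implies $f=0$.

### Step 3. Existence and weak stability

Let $V^m,\mathbf X^m,f_0^m$ be as in (iii). Suppose that corresponding solutions $f^m$ exist and are uniformly bounded in $L^p$.

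By the Lemma with $k=1$, the functions $t\mapsto f^m_t(\varphi)$ are equicontinuous for each $\varphi\in W^{1,q}$. This space is dense in the separable space $L^q$. By Arzelà–Ascoli, a subsequence converges weak-$*$, uniformly in $t$, to a bounded path $f$.

For $\varphi\in W^{n,q}$ we have $a^{m,k}_{st}\varphi\to a^k_{st}\varphi$ in $L^q$. Hence the uniform bound of the Lemma with $k=n$ passes to the limit, and $f$ is a solution. By uniqueness, the whole sequence converges.

To prove existence, take $V^m=V$ and $f_0^m=f_0$, and let $X^m$ be the Lipschitz approximations of $\mathbf X$. The classical method of characteristics gives $f^m_t=f_0\circ\psi^m_t$, with $\psi^m_t$ bi-Lipschitz uniformly in $t$. This path is bounded in $L^p$ and satisfies
$$f^m_t(\varphi)-f^m_s(\varphi)=\sum_\mu\int_s^tf^m_r(L_\mu\varphi)\,dX^{m,\mu}_r\qquad(\varphi\in W^{1,q}).$$
Iterating this identity writes $R^n_{st}$ as an $n$-fold integral, of norm $O_m((t-s)^n)$. So $f^m$ is a solution in our sense.

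The $f^m$ are bounded uniformly in $m$: by Theorem A if $p=2$, and by $\|f_0\|_{L^\infty}$ if $p=\infty$. Their limit is a solution with the same bound, and the Lemma bounds its remainder. This proves (i). The bound in (i) and the compactness argument above then prove the first assertion of (iii).

### Step 4. Renormalization

For transport equations without rough noise, the link between forward–backward uniqueness and renormalization is due to Bouchut and Crippa [BC]. Here we obtain it from the order structure of $L^\infty$.

Let $U:f_0\mapsto f_T$ be the solution operator on $L^\infty$. By Step 3 it is a pointwise weak-$*$ limit of composition operators. So it is a linear contraction that preserves order and fixes the constants. The same holds for the solution operator $\bar U$ of the reversed rough path $\bar{\mathbf X}_{st}=\mathbf X_{T-t,T-s}^{-1}$, which is again weakly geometric.

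Define $\bar a^j_{st}$ by (6) with $\mathbf X_{st}^{-1}$ in place of $\mathbf X_{st}$. Then $\sum_{i+j=k}a^i_{st}\bar a^j_{st}=0$ for $0<k<n$. Hence every solution $f$ satisfies
$$\sum_{j<n}f_t\circ\bar a^j_{st}-f_s=\sum_{j<n}R^{n-j}_{st}\circ\bar a^j_{st}.$$
By the Lemma, the right side is $O((t-s)^{n\gamma})$ in $(W^{n,1})^*$. This says that $t\mapsto f_{T-t}$ is a solution for $\bar{\mathbf X}$. Uniqueness gives $\bar UU=1$. Exchanging $\mathbf X$ and $\bar{\mathbf X}$ gives $U\bar U=1$.

Thus $U$ is an order isomorphism, and so it preserves maxima. In particular
$$U\big(\max(f_0,c)\big)=\max(Uf_0,c)\qquad(c\in\mathbb R).$$
On a compact interval, the functions $\max(\cdot,c)$ span the continuous piecewise affine functions, and these are uniformly dense among the continuous functions. Therefore $U(H(f_0))=H(Uf_0)$ for every continuous $H$.

The argument applies with any $t\le T$ in place of $T$. So $H(f)$ is the solution with initial value $H(f_0)$, which proves (ii).

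### Step 5. Strong stability

Under the last hypothesis of (iii), $(f_0^m)^2\to f_0^2$ weak-$*$ in $L^\infty$. By (ii) and weak stability, both $f^m_t\to f_t$ and $(f^m_t)^2\to f_t^2$ weak-$*$. Expanding the square gives $\int_B|f^m_t-f_t|^2\to0$ for every ball $B$. ∎

## 6. Comparison with the statements in [BG]

**Notation.** For $n=3$, our $a^k$ and $R^1,R^2,R^3$ are their $A^{k,*}$ and $\delta f,f^\sharp,f^\natural$. In midpoint and difference coordinates, our $\mathcal K_k$, $[u,v]_\varepsilon$ and $\Gamma_\varepsilon$ are their $\mathcal E^\nabla_k$, $T_\varepsilon^*(u\otimes v)$ and $\Gamma^*_{\mathbf A,\varepsilon}$. So the two notions of renormalizable driver agree.

**Solutions.** [BG] require the remainder bound for each test function separately, which implies our bound by the uniform boundedness principle. We test on $E_3$, as their existence theorems do. Uniqueness in this class implies uniqueness in the smaller class defined by testing on $E_2$. Boundedness in time, which their estimates use throughout, is part of our definition.

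**The abstract theorem.** Theorem A gives [BG, Theorem 17] without symmetry, closedness or the growth condition. Our constants depend on $\mathbf A$ through $\Lambda$ and $\Lambda'$. Theirs are indexed by the auxiliary driver $\mathbf B$, which carries the same information as $\mathbf A$. Indeed, closedness expresses $uA^1u$, and then $uA^2u$, in terms of $\mathbf B$. This determines $\mathbf A$ on smooth positive $u$, and hence everywhere.

**The transport equation.** Theorem B gives [BG, Theorems 19, 22 and 24], including existence. By dominated convergence, (iii) yields weak-$*$ convergence in $L^\infty([0,T]\times\mathbb R^d)$ and strong convergence in $L^1_{\rm loc}([0,T]\times\mathbb R^d)$.

The latter space is printed in their Theorem 24 as $L^1_{\rm loc}([0,T],L^\infty)$, but it must be read as we state it, which is also what their argument gives. Convergence in the spatial $L^\infty$ norm fails already for $d=1$, $V=1$, $f_0=\mathbf 1_{x>0}$ and $X^m_t=t/m$.

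**Results not treated.** We do not discuss the side results of [BG] on bounded drivers, on abstract conservative drivers, or on vector fields less regular than $W^{3,\infty}$. None of them is used above.

## References

* **[BG]** I. Bailleul, M. Gubinelli, *Unbounded rough drivers*, Ann. Fac. Sci. Toulouse Math. 26 (2017). arXiv:1501.02074; theorem numbers refer to the arXiv version.
* **[BDFT]** C. Bellingeri, A. Djurdjevac, P. K. Friz, N. Tapia, *Transport and continuity equations with (very) rough noise*, arXiv:2002.10432.
* **[BC]** F. Bouchut, G. Crippa, *Uniqueness, renormalization, and smooth approximations for linear transport equations*, SIAM J. Math. Anal. 38 (2006), 1316–1328.
* **[D]** A. M. Davie, *Differential equations driven by rough paths: an approach via discrete approximation*, Appl. Math. Res. Express (2008).
* **[DGHT]** A. Deya, M. Gubinelli, M. Hofmanová, S. Tindel, *A priori estimates for rough PDEs with application to rough conservation laws*, J. Funct. Anal. 276 (2019). arXiv:1604.00437.
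* **[DFS]** J. Diehl, P. K. Friz, W. Stannat, *Stochastic partial differential equations: a rough path view*, arXiv:1412.6557.
* **[FdLP]** D. Feyel, A. de La Pradelle, *Curvilinear integrals along enriched paths*, Electron. J. Probab. 11 (2006).
* **[FV]** P. K. Friz, N. B. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
* **[GLN]** L. Galeati, J.-M. Leahy, T. Nilssen, *On the well-posedness of (nonlinear) rough continuity equations*, arXiv:2502.04982.
* **[HH]** A. Hocquet, M. Hofmanová, *An energy method for rough partial differential equations*, J. Differential Equations 265 (2018). arXiv:1707.07470.
* **[NV]** T. Nilssen, J. P. Vean, *Higher order unbounded rough drivers*, arXiv:2609.05353.
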